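\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title[Consistent rank correlations]{Consistent Rank Correlations and the Maximality of the Bergsma-Dassios Sign Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rank correlation of two continuous random variables is consistent if it is zero exactly under independence. The Bergsma-Dassios sign covariance $\tau^*$ achieves this with quadruples of observations. We determine all consistent rank correlations that are based on quadruples. Up to sign, they form a five-dimensional convex cone described by two explicit matrix inequalities. We also prove that $\tau^*$ is maximal: every consistent rank correlation, of any order, is bounded by a constant multiple of $\tau^*$. Hence, uniformly over all alternatives, no such correlation with a weighted chi-square null limit saves more than a constant factor in sample size over the sign covariance. The Blum-Kiefer-Rosenblatt coefficient does not have this property.
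\end{abstract}

\maketitle

\section{Introduction}

Kendall's tau and Spearman's rho are expectations of functions of the ranks of two and three observations, and neither detects every form of dependence. More observations help, as shown by the coefficients $D$ of \citet{H48} and $R$ of \citet{BKR}. The sign covariance $\tau^*$ of \citet{BD14} uses four, and it is \emph{consistent}, meaning that it is zero exactly under independence. For continuous marginals this fact goes back to \citet{Y70}; see \citet{DHS}. For arbitrary distributions it was proved by \citet{GH} and \citet{BD26}. \citet{NWD} derived the null limit of the empirical version $t^*$ and found that it agrees, up to scale, with the limit for $D$. The power of $t^*$ has since been studied along particular families of alternatives \citep{DDB,SDH,BG}.

Two questions remain. Which rank correlations are consistent, and is any of them substantially better than $\tau^*$? On the first, \citet{WDM} give sufficient conditions. In combinatorics, where consistency is known as forcing quasirandomness \citep{KP}, \citet{Chan} settled the case of four observations and weights in $\{0,1\}$, and \citet{CDN} found a further example. Both papers rely on computer calculations. To our knowledge, general weights have not been classified, and no result compares $\tau^*$ with all of its competitors.

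After fixing notation in Section~\ref{sec:prelim}, we show in Section~\ref{sec:max} that a multiple of $\tau^*$ dominates any consistent rank correlation of any order. In Section~\ref{sec:four}, we classify the consistent rank correlations of order four. The theorem of \citet{Chan} and the example of \citet{CDN} then follow by hand. We also show that the eight patterns counted by $\tau^*$ cannot be replaced by seven patterns of length four, where the best known lower bound was five \citep{KLN}. Section~\ref{sec:size} turns these results into comparisons of sample sizes, and Section~\ref{sec:disc} describes what is left open. Proofs are collected in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rank correlations}
Throughout, $X$ and $Y$ have continuous marginal distributions. Since only ranks matter, we take both to be uniform on $[0,1]$ and call their joint law $\mu$ a \emph{copula}. It need not have a density. We write $\Pi$ for the uniform law on $[0,1]^2$.

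Any $m$ points without ties determine a \emph{pattern} $\pi$ in the symmetric group $S_m$, where $\pi(i)$ is the $y$-rank of the point with $x$-rank $i$. Let $p_\pi(\mu)$ be the probability that $m$ independent draws from $\mu$ have pattern $\pi$.

\begin{defn}
The \emph{rank correlation of order $m$} with weights $W:S_m\to\bR$ is
\[
\theta(\mu)=\theta_W(\mu)=\sum_{\pi\in S_m}W(\pi)\Big(p_\pi(\mu)-\frac1{m!}\Big).
\]
It is \emph{consistent} if $\theta(\mu)\ne0$ for all $\mu\neq\Pi$, and \emph{nonnegative} if $\theta(\mu)\ge0$ for all $\mu$.
\end{defn}

A rank correlation of order $m$ is also one of every higher order. It is weakly continuous on the compact set of copulas, in which those with polynomial densities are dense by Bernstein approximation. Any two copulas other than $\Pi$ are joined by a polygonal path that avoids $\Pi$. So if $\theta$ is consistent, then $\theta$ or $-\theta$ is nonnegative.

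The sign covariance $\tau^*$ gives weight one to the patterns 1234, 1243, 2134, 2143, 3412, 3421, 4312, 4321 and weight zero to the others. Put
\[
G(x,y)=\mu([0,x]\times[0,y])-xy,\qquad D=\int G^2\,d\mu,\qquad R=\int G^2\,d\Pi.
\]
Both $D$ and $R$ are rank correlations, and every copula satisfies
\begin{equation}\label{eq:DR}
\tau^*=12D+24R;
\end{equation}
see \citet{Y70}, \citet[Eq.~(6.1)]{DHS} and \citet[Remark~1]{SDH}. The function $G$ is zero on the boundary of the square and $1$-Lipschitz in each variable.

\subsection{U-statistics}
The \emph{kernel} $k$ of $\theta_W$ maps $m$ points with pattern $\pi$ to $W(\pi)$ minus the average of $W$. Let $k_r(z_1,\dots,z_r)$ be obtained by integrating the other $m-r$ arguments against $\Pi$. This function is a polynomial on each region where the $x$-order and the $y$-order of its arguments are fixed. With $\nu=\mu-\Pi$,
\begin{equation}\label{eq:expand}
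\theta(\mu)=\sum_{r=1}^m\binom mr\int k_r\,d\nu^{r}.
\end{equation}

The U-statistic $U_n$ averages $k$ over all $m$-subsets of a sample of size $n$. We use two facts from \citet[Chapter~5]{S80}. First, for any symmetric kernel and any sampling distribution,
\begin{equation}\label{eq:var}
\Var[U_n]\le m^2\sigma_1^2/n+C_m\sigma_m^2/n^2,
\end{equation}
where $\sigma_m^2$ is the variance of the kernel and $\sigma_1^2$ is the variance of its conditional mean given one argument. Second, if $k_1=0$ and $k_2\ne0$, then under $\Pi$ the statistic $nU_n$ converges in law to a nontrivial weighted sum of independent centered $\chi^2_1$ variables. This limit has a continuous distribution function.

\section{Maximality of the sign covariance}\label{sec:max}

Our first main result says that raising the order cannot produce a consistent rank correlation that is more sensitive than $\tau^*$.

\begin{thm}\label{thm:max}
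For every consistent rank correlation $\theta$ there is a constant $C$ such that $|\theta(\mu)|\le C\tau^*(\mu)$ for all copulas $\mu$.
\end{thm}

We call $\theta$ \emph{maximal} if, conversely, $|\theta|\ge c\,\tau^*$ for some $c>0$. Theorem~\ref{thm:max} follows from a description of the linear span of the consistent rank correlations by finitely many equations.

\begin{defn}
Weights $W:S_m\to\bR$ are \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{\pi:\ \pi(i)=j,\ \pi(i+1)=l}W(\pi)=\sum_{\pi:\ \pi(i)=l,\ \pi(i+1)=j}W(\pi)
\end{equation}
for all $i<m$ and $j\neq l$, and the same equations hold for $\pi\mapsto W(\pi^{-1})$.
\end{defn}

\begin{thm}\label{thm:bal}
For $m\ge4$ and $W:S_m\to\bR$, the following are equivalent:
\begin{enumerate}[(i)]
\item $W$ is balanced;
\item $|\theta_W|\le C\tau^*$ for some constant $C$;
\item $\theta_W+C\tau^*$ is nonnegative and consistent for some constant $C$.
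\end{enumerate}
In particular, every nonnegative rank correlation has balanced weights.
\end{thm}

Summing \eqref{eq:bal} over $l$ shows that the $W$-weighted sum of the permutation matrices is a constant matrix. This weaker necessary condition is known \citep{Chan,K22,CDN,CD}. The bound in (ii) is reminiscent of the estimates of \citet{L11} for signed graphons, in which the four-cycle has the role of $\tau^*$.

\section{Rank correlations of order four}\label{sec:four}

\subsection{Classification}
The cosets of the Klein four-group partition $S_4$ into six \emph{classes}:
\begin{align*}
\cC_1&=\{1234,2143,3412,4321\},& \cC_2&=\{1243,2134,4312,3421\},\\
\cC_3&=\{1324,3142,2413,4231\},& \cC_4&=\{1432,4123,3214,2341\},\\
\cC_5&=\{1342,3124,4213,2431\},& \cC_6&=\{1423,4132,2314,3241\}.
\end{align*}
The sets found by \citet{Chan} are unions of classes, and \citet{EZ} relates $t^*$ to a representation of $S_4$ that is constant on them. This structure is forced.

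\begin{lem}\label{lem:klein}
Balanced weights on $S_4$ are constant on each class.
\end{lem}

For weights equal to $w_i$ on $\cC_i$, define
\begin{gather*}
c_0=2w_1-w_2-w_3+2w_4-w_5-w_6,\\
c_1=w_2+w_5-w_1-w_4,\qquad c_2=w_2+w_6-w_1-w_4,\\
c_3=w_3+w_4-w_5-w_6,\qquad c_4=w_1-w_2.
\end{gather*}
The vector $c=(c_0,\dots,c_4)$ determines the weights up to an additive constant. Let
\begin{gather*}
A=\begin{pmatrix}c_0+2c_4&2(c_1+c_2+c_4)\\ 2(c_1+c_2+c_4)&2(c_0+c_1+c_2+2c_3+c_4)\end{pmatrix},\\
B=\begin{pmatrix}c_0&2c_1&2c_2\\ 2c_1&2(c_0+c_1)&4c_3\\ 2c_2&4c_3&2(c_0+c_2)\end{pmatrix}.
\end{gather*}
Our second main result is the following.

\begin{thm}\label{thm:four}
Let $\theta$ be a rank correlation of order four.
\begin{enumerate}[(i)]
\item $\theta$ is nonnegative if and only if its weights are constant on each class and $A$ and $B$ are positive semidefinite.
\item A nonnegative $\theta$ is consistent if and only if $c_0>0$. If $c_0=0$, it is a multiple of the square of Kendall's tau.
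\item A nonnegative $\theta$ is maximal if and only if $A$ and $B$ are positive definite.
\end{enumerate}
\end{thm}

Since a consistent rank correlation has one sign, the theorem lists all those of order at most four. For $c_0>0$, taking a Schur complement shows that $B$ is positive semidefinite exactly when
\begin{equation}\label{eq:schur}
-\frac{c_0}2\le c_1,c_2\le c_0\quad\text{and}\quad 4(c_0c_3-c_1c_2)^2\le\prod_{i=1}^2(c_0+2c_i)(c_0-c_i).
\end{equation}

The proof has two ingredients. The first extends \eqref{eq:DR}; a different extension, to ties, is given by \citet{BD26}. Define
\begin{gather*}
g_1(x)=\int_0^1G(x,y)\,dy,\quad g_2(y)=\int_0^1G(x,y)\,dx,\quad \hat g=\int G\,d\mu,\quad \bar g=\int G\,d\Pi,\\
H(x,y)=G(x,y)-g_1(x)-g_2(y)+\bar g.
\end{gather*}
Let $(X,Y)$ and $(X',Y')$ be independent draws from $\mu$. Put $\gamma=(\hat g,\bar g)^\top$, and let $\Sigma$ be the covariance matrix of $(G(X,Y),g_1(X),g_2(Y))$.

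\begin{lem}\label{lem:sos}
If the weights are constant on each class, then
\[
\theta(\mu)/12=\gamma^\top A\gamma+\tr(B\Sigma)+2c_0\E[H(X,Y')^2]+2c_3\E[H(X,Y')H(X',Y)].
\]
\end{lem}

The second ingredient shows that near independence the directions of $\gamma$ and $\Sigma$ are unconstrained.

\begin{lem}\label{lem:real}
For all $a\in\bR^2$ and $b\in\bR^3$ there are a sequence of copulas with smooth densities and a sequence of positive numbers $\eps\to0$ along which
\[
\gamma/\eps\to a,\qquad \Sigma/\eps^2\to bb^\top,\qquad \eps^{-2}\int H^2\,d\Pi\to0.
\]
\end{lem}

Perturbing $\Pi$ in a fixed direction cannot achieve this, as it makes $\hat g$ and $\bar g$ agree to first order. We need $G$ to take one value at most points of the square and another at most points drawn from $\mu$. The construction uses a Riesz product, a device that \citet{Ha81} brought to discrepancy theory.

\subsection{Examples and consequences}

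\begin{exmp}\label{ex:R}
We have $D=\hat g^2+\Sigma_{11}$ and $R=\bar g^2+\Sigma_{22}+\Sigma_{33}+\int H^2d\Pi$. Lemma~\ref{lem:real} with $a=(1,0)$ and $b=0$ gives copulas along which $R/D\to0$. By \eqref{eq:DR}, the coefficient $R$ is consistent but not maximal. Exchanging the entries of $a$ shows that $D$ is not maximal either.
\end{exmp}

\begin{exmp}\label{ex:chan}
Consider consistent weights in $\{0,1\}$. After passing to the complement if necessary, $\theta$ is nonnegative and $c_0>0$. The case $X=Y$ forces $w_1=1$, and \eqref{eq:schur} gives $w_2-w_3\ge|w_5-w_6|$. Nine unions of classes remain. Those indexed by $\{1\}$, $\{1,4,5,6\}$, $\{1,2,3,4\}$ and $\{1,2,4,5,6\}$ violate the last inequality in \eqref{eq:schur}. The other five satisfy Theorem~\ref{thm:four}(i):
\[
\begin{array}{c|c}
\text{classes}&c\\ \hline
1,2&(1,0,0,0,0)\\
1,4&(4,-2,-2,1,1)\\
1,2,4&(3,-1,-1,1,0)\\
1,2,4,5&(2,0,-1,0,0)\\
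1,2,4,6&(2,-1,0,0,0)
\end{array}
\]
This is the theorem of \citet{Chan}. The statistic of \citet{CDN} has $4w=(4,2,2,1,1,1)$ and $4c=(4,-2,-2,1,2)$, so it too is consistent. The first row of the table is $\tau^*$. In the other five examples $B$ is singular, so $\tau^*$ is the only maximal one among the six.
\end{exmp}

One may also inspect several pattern probabilities separately. This does not reduce the number of patterns of length four that are needed.

\begin{thm}\label{thm:eight}
If $S\subset S_4$ has at most seven elements, then some copula $\mu\ne\Pi$ has $p_\pi(\mu)=1/24$ for all $\pi\in S$.
\end{thm}

\section{Sample size comparisons}\label{sec:size}

Fix a level $\alpha$ and a power $\beta$ with $0<\alpha<\beta<1$. For a nonnegative $\theta$, consider the test that rejects independence when $U_n$ exceeds its exact $(1-\alpha)$-quantile under $\Pi$. Let $n_\theta(\mu)$ be the smallest $n\ge m$ at which this test has power at least $\beta$ against $\mu$.

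\begin{thm}\label{thm:size}
Let $\theta$ be nonnegative and consistent, with $k_2\neq0$. There is a constant $C=C(\theta,\alpha,\beta)$ such that, for all $\mu\ne\Pi$,
\[
\frac1{C\,\theta(\mu)}\le n_\theta(\mu)\le\frac C{\theta(\mu)},
\]
and the power is at least $\beta$ for every $n\ge C/\theta(\mu)$. The condition $k_2\ne0$ holds for $R$ and for every consistent rank correlation of order four.
\end{thm}

Combining this with Theorem~\ref{thm:max} gives an optimality property of $t^*$ that holds at all alternatives simultaneously.

\begin{cor}\label{cor:size}
For every $\theta$ as in Theorem~\ref{thm:size},
\[
\sup_{\mu\ne\Pi}\ \frac{n_{\tau^*}(\mu)}{n_\theta(\mu)}<\infty.
\]
The reciprocal ratio is bounded if and only if $\theta$ is maximal. In particular, it is unbounded for $R$ and for the five statistics in Example~\ref{ex:chan} other than $\tau^*$.
\end{cor}

Thus the agreement of null limits observed by \citet{NWD}, which extends to $R$ \citep{WDM}, hides a difference in power. The test based on $R$ can need arbitrarily many times more observations than the test based on $t^*$, and the reverse cannot happen.

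\section{Discussion}\label{sec:disc}

The sign covariance lies in the relative interior of the cone of nonnegative rank correlations of each order $m\ge4$. For $m=4$ we have described this cone completely. For $m\ge5$ we have found only its linear span. We have not optimized the constants in Theorem~\ref{thm:max} and Corollary~\ref{cor:size}, which depend on the competitor. The corollary makes no claim about kernels with $k_2=0$ or about tests whose order grows with $n$.

Our results concern continuous marginals, but the classification also bears on ties. Averaging a kernel over independent random tie-breaking in the two coordinates amounts to evaluating $\theta$ at a copula that equals $\Pi$ exactly when $X$ and $Y$ are independent. Theorem~\ref{thm:four} therefore also identifies the weights on untied quadruples that extend to a measure consistent for all bivariate laws.

\appendix

\section{Proofs for Section~\ref{sec:max}}

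Let $\cF$ be the space of bounded real functions on $[0,1]^2$ that integrate to zero in each variable. For $f\in\cF$ and small $|t|$, the measure $(1+tf)\Pi$ is a copula, and \eqref{eq:expand} gives
\begin{equation}\label{eq:LQ}
\theta((1+tf)\Pi)=t\,\ell(f)+t^2Q(f)+O(t^3),
\end{equation}
where $\ell(f)=m\int k_1f\,d\Pi$ and $Q(f)=\binom m2\int k_2\,(f\otimes f)\,d\Pi^2$.

\begin{lem}\label{lem:local}
\begin{enumerate}[(a)]
\item The conditions $\ell=0$ and $k_1=0$ are equivalent. They hold if and only if $\sum_{\pi(i)=j}W(\pi)$ is the same for all $i,j$.
\item If $W$ is balanced, then $k_1=0$, and $k_2$ has no jump across $x_1=x_2$ or $y_1=y_2$.
\item If $k_1=0$ and $W$ is not balanced, then $Q$ is negative definite on subspaces of $\cF$ of arbitrarily large dimension.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $W$ has mean zero. Under $\Pi$ the pattern is uniform given one coordinate of one point, so $k_1\in\cF$. Moreover,
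\[
k_1(x,y)=\frac1{(m-1)!}\sum_{i,j}b_{i-1,m-1}(x)\,b_{j-1,m-1}(y)\sum_{\pi(i)=j}W(\pi),
\]
where $b_{i,n}(x)=\binom nix^i(1-x)^{n-i}$. These polynomials are linearly independent, which gives (a).

Let $\Delta_i(j,l)$ be the left side of \eqref{eq:bal} minus the right side. The jump of $k_2$ as $x_2$ increases through $x_1=x$ is
\[
J(x;y_1,y_2)=\frac1{(m-2)!}\sum_{i=1}^{m-1}b_{i-1,m-2}(x)\E[\Delta_i(R_1,R_2)\mid Y_1=y_1,Y_2=y_2],
\]
where $R_1,R_2$ are the ranks of $Y_1,Y_2$ among $m$ independent uniform variables. On $y_1<y_2$, the conditional probabilities of the values of $(R_1,R_2)$ are trinomial probabilities, and these are linearly independent polynomials. Hence $J=0$ if and only if all $\Delta_i$ vanish. Also,
\begin{equation}\label{eq:rows}
\sum_{l\ne j}\Delta_i(j,l)=\sum_{\pi(i)=j}W(\pi)-\sum_{\pi(i+1)=j}W(\pi).
\end{equation}
For balanced $W$, the sums in (a) therefore do not depend on $i$, and adding them over $i$ shows that they are zero. Together with the symmetry between $x$ and $y$, this proves (b).

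In (c) we may assume by symmetry that $J\ne0$. The function $J$ is antisymmetric in $(y_1,y_2)$. By (a) and \eqref{eq:rows}, it integrates to zero in each of these variables. So there are bounded real $v_1,v_2$ of mean zero such that, with $v=v_1+\mathrm iv_2$, the purely imaginary polynomial $h(x)=\iint J(x;y_1,y_2)v(y_1)\overline{v(y_2)}\,dy_1dy_2$ has no zero on some interval.

Let $\chi$ range over a finite-dimensional space of smooth complex functions supported inside this interval. Put $F(x)=\chi(x)e^{\mathrm i\omega x}$ and $f(x,y)=F'(x)v(y)$. The function $\kappa(x_1,x_2)=\iint k_2\,v(y_1)\overline{v(y_2)}\,dy_1dy_2$ is a polynomial on each side of the diagonal, with jump $h$. Two integrations by parts give
\[
\int\kappa(x_1,x_2)\overline{F'(x_2)}\,dx_2=-h(x_1)\overline{F(x_1)}+O(1/|\omega|).
\]
Consequently,
\[
\int k_2\,(f\otimes\bar f)\,d\Pi^2=-\mathrm i\omega\int h|\chi|^2+O(1),
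\]
uniformly over $\chi$ of unit norm. For large $|\omega|$ and the appropriate sign of $\omega$, this Hermitian form in $\chi$ is negative definite. A real quadratic form and its Hermitian extension have the same negative index, so (c) follows.
\end{proof}

\begin{lem}\label{lem:high}
For any weights and $3\le r\le m$, we have $|\int k_r\,d\nu^r|\le C\tau^*(\mu)$, where $C$ does not depend on $\mu$.
\end{lem}

\begin{proof}
By continuity we may assume that $\mu$ has a smooth density $f$. Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\mu$. It suffices to bound
\[
I=\int 1\{x_1<\dots<x_r,\ \text{the pattern is }\pi\}\,d\nu_1(z_1)\cdots d\nu_r(z_r),
\]
where $\pi\in S_r$ and $\nu_i=u_i(x)v_i(y)\nu$ for fixed polynomials $u_i,v_i$. Put
\[
\Gamma(x,y)=|G(x,y)|+\int_0^1|G(s,y)|\,ds+\int_0^1|G(x,t)|\,dt+\int|G|\,d\Pi.
\]
By \eqref{eq:DR} and Jensen's inequality, $\int\Gamma^2d(\mu+\Pi)\lesssim\tau^*$. The same bound holds for the integral of $\Gamma^2$ along an edge of the square and for its value at a corner.

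A \emph{quadrant function} $F(x,y)$ is the mass that a measure $uv\nu$ gives to a specified one of the four quadrants at $(x,y)$. For the lower left quadrant, integration by parts gives
\begin{equation}\label{eq:quad}
F=uvG-v(y)\int_0^xu'(s)G(s,y)\,ds-u(x)\int_0^yv'(t)G(x,t)\,dt+\int_0^x\!\!\int_0^yu'v'G.
\end{equation}
The other quadrants follow by reflection. In particular, $|F|\lesssim\Gamma$.

\emph{Step 1.} Suppose two of the points are neighbors in neither the $x$-order nor the $y$-order. When the other points are fixed, these two range independently over rectangles. The mass of each rectangle is at most a constant times the sum of $\Gamma$ over its corners. Integrate the other points against $|\nu_i|\lesssim\mu+\Pi$. A corner is then one of these points, or has the form $(x_i,y_j)$ with $i\neq j$ and is uniformly distributed, or is uniform on an edge, or is a corner of the square. The Cauchy-Schwarz inequality gives $|I|\lesssim\tau^*$.

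At most $2(r-1)$ pairs are neighbors in one of the orders. So this step covers all patterns with $r\ge5$, all those with $r=4$ except 2413 and 3142, and the patterns 123 and 321.

\emph{Step 2.} For 2413 and 3142, add to $I$ the integral in which the $x$-order of the first two points is reversed. That integral has pattern 4213 or 1342 and is covered by Step 1. In the sum, the first two points range independently over rectangles, so the argument of Step 1 applies again.

\emph{Step 3.} The remaining patterns are equivalent to 132 under reflections. For 132, fixing $x=x_2$ and $y=y_3$ gives
\[
I=T(F_1,F_2,F_3):=\int F_1\,\partial_xF_2\,\partial_yF_3\,d\Pi
\]
with quadrant functions $F_i$. Expand each $F_i$ as in \eqref{eq:quad}. Every resulting term $E$ satisfies
\[
|E|\lesssim\Gamma,\qquad|\partial_xE|+|\partial_yE|\lesssim1,\qquad|\partial_x\partial_yE|\lesssim1+f.
\]
Integration by parts in $x$ therefore yields
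\[
T(E_1,E_2,E_3)+T(E_2,E_1,E_3)=\int\partial_x(E_1E_2)\,\partial_yE_3\,d\Pi=O(\tau^*).
\]
Integration by parts in $y$ gives the same relation for the first and third arguments. Thus, up to $O(\tau^*)$, permuting the arguments of $T$ changes only its sign.

Each of the last three terms in \eqref{eq:quad} has $|\partial_xE|\lesssim\Gamma$ or $|\partial_yE|\lesssim\Gamma$. If such a term occurs, move it to the second or third position, respectively. The integrand is then $O(\Gamma^2)$. Otherwise all three arguments are polynomial multiples of $G$. Then, up to $O(R)$ and for some polynomial $P$, the value of $T$ is
\[
\int PG\,\partial_xG\,\partial_yG\,d\Pi=-\frac12\int G^2\big(\partial_xP\,\partial_yG+P\,(f-1)\big)\,d\Pi=O(\tau^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:bal} and~\ref{thm:max}]
If $\theta$ is nonnegative, then \eqref{eq:LQ} gives $\ell=0$ and $Q\ge0$. By Lemma~\ref{lem:local}, its weights are balanced. Applying this to $\tau^*$, written with order $m$, and to $\theta_W+C\tau^*$ shows that (iii) implies (i). Since $\tau^*$ is nonnegative and consistent, (ii) implies (iii).

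Assume (i), and let $\mu$ have a polynomial density. By \eqref{eq:expand} and Lemmas~\ref{lem:local}(b) and~\ref{lem:high}, only $\int k_2\,d\nu^2$ remains to be bounded. Let $\cP$ be the space of functions of two variables that are polynomial on each side of the diagonal, and let $\cP_0$ be the subspace of those without a jump. Grouping the arguments as $(x_1,x_2)$ and $(y_1,y_2)$, we have
\[
k_2\in(\cP_0\otimes\cP)\cap(\cP\otimes\cP_0)=\cP_0\otimes\cP_0.
\]
For $\kappa\in\cP_0$, the distribution $\partial_1\partial_2\kappa$ is a bounded function plus a measure on the diagonal with bounded density. It thus defines a bounded operator on $L^2[0,1]$. Since $G$ vanishes on the boundary, integration by parts gives $\int k_2\,d\nu^2=\langle G,KG\rangle_{L^2(\Pi)}$, where $K$ is a finite sum of tensor products of such operators. This is $O(R)$, and (ii) follows by \eqref{eq:DR} and continuity.

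Finally, a consistent $\theta$ may be written with order at least four, and $\theta$ or $-\theta$ satisfies (iii) with $C=0$. This proves Theorem~\ref{thm:max}.
\end{proof}

\section{Proofs for Section~\ref{sec:four}}

\begin{proof}[Proof of Lemma~\ref{lem:klein}]
Write a pattern as $pqrs$. Equation \eqref{eq:bal} for $i=1$ and $i=3$ gives
\begin{align*}
W(pqrs)+W(pqsr)&=W(qprs)+W(qpsr),\\
W(pqrs)+W(qprs)&=W(pqsr)+W(qpsr).
\end{align*}
Adding these shows that $W$ is invariant under the permutation $(12)(34)$ of positions. So is $V(pqrs)=W(pqrs)-W(srqp)$. The case $i=2$ says that $V$ is invariant under $(23)$. The group generated by these two permutations contains the reversal $(14)(23)$, which changes the sign of $V$. Hence $V=0$, and $W$ is invariant under the Klein group.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sos}]
Both sides are weakly continuous in $\mu$, so we may assume a smooth density. For distinct numbers $z_1,\dots,z_4$, put
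\[
s_{ij}=\sign(z_j-z_i),\qquad e=1\{z_1,z_2<z_3,z_4\}+1\{z_1,z_2>z_3,z_4\},
\]
and $d=(s_{13}s_{24}+s_{14}s_{23})/2$. Then $d$ is $1$, $0$ or $-1$ according as the intervals spanned by $z_1,z_2$ and by $z_3,z_4$ are disjoint, overlap partially, or are nested. A superscript indicates the coordinate of a sample $Z_1,\dots,Z_4$ to which a function is applied. Kendall's tau satisfies $\tau^2=\E[s^X_{12}s^X_{34}s^Y_{12}s^Y_{34}]$.

The functions $e$, $d$ and $s_{12}s_{34}$ are invariant under the Klein group. Hence the following rank correlations have weights that are constant on classes. The weights are found by averaging over the three ways to pair the points of one pattern in each class.
\[
\begin{array}{l|c}
&(w_1,\dots,w_6)\\ \hline
T_0=\tau^*&(1,1,0,0,0,0)\\
T_1=3\E[e^Xd^Y]&(1,1,0,-1,0,-1)\\
T_2=3\E[d^Xe^Y]&(1,1,0,-1,-1,0)\\
T_3=3\E[d^Xd^Y]-\frac32\tau^2&\frac12(1,1,1,-1,-1,-1)\\
T_4=\frac32\tau^2&\frac12(3,1,1,-3,-1,-1)
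\end{array}
\]
The corresponding vectors $c$ are the unit vectors, so $\theta=\sum_ic_iT_i$. We compute each $T_i$. By \eqref{eq:DR},
\[
T_0/12=\hat g^2+\Sigma_{11}+2\big(\bar g^2+\Sigma_{22}+\Sigma_{33}+\E[H(X,Y')^2]\big).
\]
Since $\E[XY]=1/4+\bar g$, we have $\tau=4\E[G(X,Y)+XY]-1=4(\hat g+\bar g)$. Thus $T_4/12=2(\hat g+\bar g)^2$.

By symmetry, $T_1=12\E[1\{X_2<X_1<X_3,X_4\}\,s^Y_{13}s^Y_{24}]$. Given $Z_1=(x,y)$, the factor involving $Z_3$ has mean $(1-x)(1-2y)+2G(x,y)$. By antisymmetry, the factor involving $Z_2$ and $Z_4$ has mean
\[
\E[1\{X_2<x\}s^Y_{24}]=\E[1\{X<x\}(1-2Y)]=2g_1(x).
\]
In particular, $\E[1-2Y\mid X]=2g_1'(X)$. Using $\int2g_1g_1'(1-x)\,dx=\int g_1^2$, we obtain
\[
T_1/12=2\E[g_1(X)^2]+4\E[g_1(X)G(X,Y)]=2(\bar g^2+\Sigma_{22})+4(\hat g\bar g+\Sigma_{12}).
\]
Likewise, $T_2/12=2(\bar g^2+\Sigma_{33})+4(\hat g\bar g+\Sigma_{13})$.

Expanding $d^Xd^Y$ gives $T_3=\frac32\E[s^X_{13}s^X_{24}s^Y_{14}s^Y_{23}]$. Integrating out $Z_3$ and $Z_4$ turns this into $\frac32\E[\kappa(X,Y')\kappa(X',Y)]$, where $\kappa(x,y)=4G(x,y)+(1-2x)(1-2y)$. The terms of this product are evaluated by
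\begin{align*}
\E[G(X,Y')G(X',Y)]&=\bar g^2+2\Sigma_{23}+\E[H(X,Y')H(X',Y)],\\
\E[G(X,Y')(1-2X')(1-2Y)]&=4\int G\,g_1'(x)g_2'(y)\,d\Pi=4\int g_1g_2\,d\nu=4\Sigma_{23},\\
\E[(1-2X)(1-2Y)]&=4\bar g.
\end{align*}
The first line uses that $H$ integrates to zero in each variable. Hence
\[
T_3/12=4\bar g^2+8\Sigma_{23}+2\E[H(X,Y')H(X',Y)].
\]
Collecting terms proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
Rescaling $(a,b)$ only rescales $\eps$, so we may assume $|a_1-a_2|+\sqrt2\,|b_1-b_2-b_3|\le1$. Fix $L\ge3$. Let $K$ be a strictly positive $2\pi$-periodic trigonometric polynomial with mean one such that $K(t)\cos t$ has mean at least $1-1/L$. A mixture of a Fej\'er kernel and a constant will do. Let $\chi:[0,1]\to[0,1]$ be smooth, zero at the endpoints, and one on $[1/L,1-1/L]$. For a large integer $N$, put
\[
M_0=N_0=N^{L+2},\qquad M_j=N^{2L+3-j},\quad N_j=N^j\quad(1\le j\le L),
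\]
and $\delta=N^{-2L-3}$. Then $M_1>\dots>M_L>M_0$ and $N_0>N_L>\dots>N_1$, with successive ratios at least $N$, and $M_jN_j=1/\delta$ for $j\ge1$. Write $s_j=2\pi M_jx$ and $t_j=2\pi N_jy$, and define
\begin{gather*}
\varphi(x)=\sqrt2\cos(2\pi M_0x),\qquad \lambda(x)=a_1-a_2+(b_1-b_2-b_3)\varphi(x),\\
\psi(x,y)=a_2+b_2\varphi(x)+b_3\varphi(y),\qquad \eta_j=\cos s_j\sin t_j-\lambda(x)\sin s_j\cos t_j,\\
f=K(s_0-t_0)\prod_{j=1}^L(1+\eta_j/2).
\end{gather*}
As $|\lambda|\le1$, we have $|\eta_j|\le1$ and $f\ge2^{-L}\min K$. Until the last step, $L$ is fixed and $N\to\infty$.

\emph{Step 1: the copula.} Write each factor of $f$ as one plus a remainder. Then $f-1$ is a sum of terms indexed by nonempty sets $J\subset\{0,\dots,L\}$. The term for $J$ is a combination of exponentials $e^{2\pi\mathrm i(px+qy)}$ whose number and coefficients are bounded in $N$, and whose frequencies satisfy $|p|\asymp\max_JM_j$ and $|q|\asymp\max_JN_j$. In particular, $f$ has uniform marginals. Unless $J=\{j\}$ with $j\ge1$, we have $|pq|\gtrsim N/\delta$, so the term integrates over $[0,x]\times[0,y]$ to $O(\delta/N)$. The integral of $\eta_j/2$ over this rectangle is $\delta\xi_j/(8\pi^2)+O(\delta/N)$, where
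\[
\xi_j=\sin s_j\,(1-\cos t_j)+(\lambda(x)\cos s_j-\lambda(0))\sin t_j.
\]
Put $\eps=L\delta/(32\pi^2)$, and let $\mu$ have density
\[
f+\eps\,\partial_x\partial_y\big(\chi(x)\chi(y)\psi(x,y)\big).
\]
The added term has zero marginals. Since $\partial_x\partial_y\psi=0$, it is $O(\eps M_0)=o(1)$. So $\mu$ is a copula for large $N$, and uniformly on the square,
\[
G/\eps=\frac4L\sum_{j=1}^L\xi_j+\chi(x)\chi(y)\psi+o(1).
\]

\emph{Step 2: two laws of large numbers.} Distinct powers of $N$ satisfy no fixed nontrivial integer relation when $N$ is large. So under $\Pi$ the phases $s_0,\dots,s_L,t_0,\dots,t_L$ modulo $2\pi$ converge in law to independent uniform variables. In the limit, given $(s_0,t_0)$, the $\xi_j$ are independent, bounded by four, and of mean zero.

Under $\mu$, the limit law of the phases has density $f$, viewed as a function of the phases. Thus $(s_0,t_0)$ has density $K(s_0-t_0)$. Given this pair, the $(s_j,t_j)$ are independent with densities $1+\eta_j/2$. The conditional mean of $\xi_j$ is now the average of $\xi_j\eta_j/2$ over $(s_j,t_j)$, which is $\lambda/4$.

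It follows that each of
\begin{equation}\label{eq:approx}
\|G/\eps-\psi\|_{L^2(\Pi)},\qquad\|G/\eps-\psi-\lambda\|_{L^2(\mu)},\qquad\|\varphi(x)-\varphi(y)\|_{L^2(\mu)}
\end{equation}
has limit superior at most $C/\sqrt L$, with $C$ independent of $L$.

\emph{Step 3.} Let $L\to\infty$, taking $N$ large enough for each $L$. Then $\eps$ and the norms in \eqref{eq:approx} tend to zero. The functions $\bar g$, $g_1-\bar g$, $g_2-\bar g$ and $H$ are orthogonal projections of $G$ in $L^2(\Pi)$. After division by $\eps$, they are therefore within $o(1)$ of $a_2$, $b_2\varphi(x)$, $b_3\varphi(y)$ and $0$. In $L^2(\mu)$, the function $G/\eps$ is within $o(1)$ of $a_1+b_1\varphi(x)$, and $\varphi(y)$ is within $o(1)$ of $\varphi(x)$. Since $\varphi(X)$ has mean zero and variance one, the lemma follows.
\end{proof}

The next lemma is due to \citet{Chan}. We include a short proof.

\begin{lem}\label{lem:rect}
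Suppose that any two points in the support of a copula $\mu$ are opposite corners of an axis-parallel rectangle whose mass equals its area. Then $\mu=\Pi$.
\end{lem}

\begin{proof}
Let $Q$ be a closed square of positive mass. By the Erd\H os-Szekeres theorem, among five draws from $\mu$ conditioned on $Q$, one lies in the rectangle spanned by two others. There are 30 ways to choose these points. So some two support points in $Q$ span a rectangle of mass at least $\mu(Q)/30$, which gives $\mu(Q)\le30\,\Pi(Q)$. Hence $\mu$ has a bounded density $f$.

Almost every $z$ with $f(z)>0$ is a Lebesgue point of $f$ and a density point of the support. The square of side $h$ centered at such a $z$ contains support points within $o(h)$ of two opposite corners, so $f(z)=1$. Since $f$ integrates to one, $f=1$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Let $\theta$ be nonnegative. By Theorem~\ref{thm:bal} and Lemma~\ref{lem:klein}, its weights are constant on classes. Along the sequence of Lemma~\ref{lem:real}, Lemma~\ref{lem:sos} gives
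\begin{equation}\label{eq:limit}
\frac{\theta}{12\eps^2}\to a^\top Aa+b^\top Bb,\qquad\frac{\tau^*}{12\eps^2}\to a_1^2+2a_2^2+b_1^2+2b_2^2+2b_3^2.
\end{equation}
So $A$ and $B$ are positive semidefinite, and they are positive definite if $\theta$ is maximal.

Conversely, let $A$ and $B$ be positive semidefinite. If $c_0=0$, then $c_1=c_2=c_3=0$ and $c_4\ge0$. Hence $\theta=\frac32c_4\tau^2$, which is nonnegative and not consistent.

Now let $c_0>0$. The lower right minor of $B$ and \eqref{eq:schur} give
\begin{equation}\label{eq:c3}
4c_3^2\le(c_0+c_1)(c_0+c_2)\le4c_0^2.
\end{equation}
If $|c_3|=c_0$, then $c_1=c_2=c_0$, and \eqref{eq:schur} forces $c_3=c_0$. Thus $-c_0<c_3\le c_0$. With $H_\pm=H(X,Y')\pm H(X',Y)$, the last two terms in Lemma~\ref{lem:sos} add up to
\[
\frac{c_0+c_3}2\E[H_+^2]+\frac{c_0-c_3}2\E[H_-^2].
\]
So $\theta$ is nonnegative, which completes (i).

If $\theta(\mu)=0$, then $H_+=0$ almost surely. By continuity, $H(x,y')+H(x',y)=0$ for all $(x,y)$ and $(x',y')$ in the support of $\mu$. Taking the two points equal shows that $H$ vanishes on the support. The rectangle spanned by two support points therefore has $\nu$-mass
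\[
\pm\big(H(x,y)+H(x',y')-H(x,y')-H(x',y)\big)=0.
\]
Lemma~\ref{lem:rect} gives $\mu=\Pi$, which proves (ii).

If $A$ and $B$ are positive definite, then (i) applies to $\theta-c\,\tau^*$ for small $c>0$. This completes (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eight}]
We may assume that $|S|=7$.

\emph{Case 1: $S$ contains no class.} We use the implicit function theorem, as do \citet{K22} and \citet{KLN}. Choose a basis of the weights supported on $S$, with rank correlations $\theta_i$ and forms $\ell_i,Q_i$ as in \eqref{eq:LQ}, such that $\ell_1=\dots=\ell_d=0$ and $\ell_{d+1},\dots,\ell_7$ are linearly independent. Pick $f_j\in\cF$ with $\ell_i(f_j)=1\{i=j\}$ for $i,j>d$. Let $\cF_0$ be the common null space of the $\ell_i$.

By Lemma~\ref{lem:klein}, no nonzero weights supported on $S$ are balanced. By Lemma~\ref{lem:local}(c), every nontrivial combination of $Q_1,\dots,Q_d$ has infinite negative index on $\cF_0$. By compactness of the unit sphere, there is a finite-dimensional subspace of $\cF_0$ on which all these combinations have negative index at least $d$. A quadratic map into $\bR^d$ with this property has a zero $f_0\neq0$ at which its derivative is onto \citep[Section~20.3]{AS}. If $d=0$, take any nonzero $f_0\in\cF_0$ and the subspace that it spans.

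For $f$ in this subspace, the functions
\[
t^{-2}\,\theta_i\Big(\big(1+tf+t^2\textstyle\sum_{j>d}u_jf_j\big)\Pi\Big)
\]
are polynomials in $(t,f,u)$. At $t=0$ they equal $Q_i(f)$ for $i\le d$ and $u_i+Q_i(f)$ for $i>d$. They thus have a common zero with $f=f_0$ at which the derivative in $(f,u)$ is onto. This zero persists for small $t\ne0$ and gives the required copula.

\emph{Case 2: $S$ consists of a class and three further patterns.} Let $\theta_0$ and $\theta_1,\theta_2,\theta_3$ have as weights the indicators of the class and of the three patterns. A nontrivial combination of three distinct $4\times4$ permutation matrices is nonzero and has a zero entry. By Lemma~\ref{lem:local}(a), there are $f_1,f_2,f_3\in\cF$ with $\ell_i(f_j)=1\{i=j\}$.

For the six classes, $(c_0,c_1,c_2,c_3)$ equals $(2,-1,-1,0)$, $(-1,1,1,0)$, $(-1,0,0,1)$, $(2,-1,-1,1)$, $(-1,1,0,-1)$ and $(-1,0,1,-1)$. Applying \eqref{eq:schur} to $\pm\theta_0$ shows that $B$ is indefinite in each case. Let $b$ run along a path of small nonzero vectors at whose ends $b^\top Bb$ has opposite signs. Let $\mu_b$ be the copula constructed for Lemma~\ref{lem:real} with $a=0$. It depends continuously on $b$, all estimates are uniform in $b$, and $G/\eps$ is bounded.

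We take $N$ so large for each $L$ that two further properties hold as $L\to\infty$. First, $\eps$ is of smaller order than the minimum of the density. Second, for each polynomial $P$, the integrals of $P\varphi(x)$ and $P\varphi(y)$ against $\mu_b$ and $\Pi$ tend to zero. The latter is possible because every exponential in $f\varphi(x)$ and $f\varphi(y)$ has a frequency that tends to infinity with $N$.

We claim that $\theta_i(\mu_b)=o(\eps)$. In \eqref{eq:expand}, the terms with $r\ge3$ are $O(\eps^2)$ by Lemma~\ref{lem:high}. The other terms are combinations of integrals $\int PG\,d\Pi$ and $\int PF\,d(\mu_b-\Pi)$, with $P$ a polynomial and $F$ a quadrant function. By \eqref{eq:quad} and \eqref{eq:approx}, in each of $L^2(\Pi)$ and $L^2(\mu_b)$ the functions $G/\eps$ and $F/\eps$ are within $o(1)$ of functions $P_1\varphi(x)+P_2\varphi(y)$, with polynomials $P_1,P_2$ that do not depend on $L$. This proves the claim.

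Fix a small $\rho>0$. For $u\in[-\rho,\rho]^3$ and large $L$, the measure $\mu_{b,u}=\mu_b+\eps\sum_ju_jf_j\Pi$ is a copula. As $\mu_b\to\Pi$ weakly, the claim gives
\[
\theta_i(\mu_{b,u})=\eps(u_i+o(1)),\qquad i=1,2,3.
\]
The perturbation changes $G$ by $O(\rho\eps)$ uniformly and changes the measure by $O(\eps)$ in total variation. So Lemma~\ref{lem:sos} gives
\[
\theta_0(\mu_{b,u})=12\eps^2\big(b^\top Bb+O(\rho)+o(1)\big),
\]
and in the same way $\tau^*(\mu_{b,u})>0$ for small $\rho$ and large $L$. The Poincar\'e-Miranda theorem now yields a pair $(b,u)$ at which $\theta_0,\dots,\theta_3$ vanish.

It remains to make the four patterns within the class equally likely, and we incorporate this into the same argument. Add to $\theta_1,\theta_2,\theta_3$ the three rank correlations $p_\pi-1/24$ for three of the patterns $\pi$ in the class. The argument above applies word for word with $u\in[-\rho,\rho]^6$ if the six forms $\ell_i$ are linearly independent. In general, choose a basis $\theta_1,\dots,\theta_6$ of the span of these six rank correlations such that $\ell_1=\dots=\ell_d=0$ and the other $\ell_i$ are independent. No nonzero element of this span has weights that are constant on classes. As in Case 1, there is a finite-dimensional subspace $E$ of the common null space of the $\ell_i$ on which $(Q_1,\dots,Q_d)$ has a zero with surjective derivative. We need a version of this that is negligible for $\theta_0$, and we construct it explicitly.

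For $v$ and $\chi$ as in the proof of Lemma~\ref{lem:local}(c), with $\chi$ compactly supported in $(0,1)$, let $f_\omega$ be the real part of $\omega^{-1}(\chi e^{\mathrm i\omega x})'v(y)$. That proof shows that
\[
(Q_i(f_\omega))_{i\le d}=q(\chi,v)/\omega+O(\omega^{-2}),
\]
where the vectors $q(\chi,v)$ span $\bR^d$. The same integration by parts shows that cross terms between frequencies that are distinct positive integer multiples of $|\omega|$, up to sign, are $O(\omega^{-2})$. Choose $d$ such functions whose vectors $q$ form a basis, give them distinct frequencies, and use both signs of the frequency. Multiplying by square roots of the positive and negative parts of the coordinates in this basis, we obtain functions $f_{\omega,z}\in\cF$, continuous in $z\in\bR^d$, with
\[
\|f_{\omega,z}\|_\infty\lesssim|z|^{1/2},\qquad (Q_i(f_{\omega,z}))_{i\le d}=z/\omega+O(|z|\omega^{-2}).
\]
Their integrals over rectangles are $O(|z|^{1/2}/\omega)$, and $\ell_i(f_{\omega,z})=O(\omega^{-2})$ for bounded $z$. We may take each $v$ to be smooth, and we take $\omega=1/\eps$.

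Let $p_b$ be the density of $\mu_b$, and add $p_bf_{\omega,z}$ to it, where $z\in[-\rho,\rho]^d$. All $x$-frequencies of $f$ are $O(\omega/N)$, and all nonconstant terms of $f$ have $y$-frequency at least of order $N$. Hence the marginals of $p_bf_{\omega,z}$ tend to zero uniformly as $N\to\infty$, and we subtract them to restore uniform marginals. For small $\rho$ and large $N$ the resulting density is still bounded below by a positive constant that depends only on $L$, and it is at most $2p_b$. By the same frequency bounds, the added function differs from $f_{\omega,z}$ by a function whose integrals over rectangles are $o(\eps)$. So $G$ changes by $O(\sqrt\rho\,\eps)$ uniformly, and the density changes by a factor $1+O(\sqrt\rho)$. Finally, add $\eps\sum_{j>d}u_jf_j$ as before, with $\ell_i(f_j)=1\{i=j\}$, and call the result $\mu_{b,z,u}$. Lemma~\ref{lem:sos} gives
\[
\theta_0(\mu_{b,z,u})=12\eps^2\big(b^\top Bb+O(\sqrt\rho+|u|)+o(1)\big)
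\]
and the corresponding formula for $\tau^*$, which is thus positive and $O(\eps^2)$ when $\rho$ and $|u|$ are small.

To evaluate the other $\theta_i$, use \eqref{eq:expand} again. The terms with $r\ge3$ are $O(\eps^2)$. A signed measure of bounded variation with rectangle masses $o(\eps)$ contributes $o(\eps)$ to the terms with $r\le2$, by \eqref{eq:quad}. The cross term between $\mu_b-\Pi$ and $f_{\omega,z}$ is a combination of integrals $\int PFf_{\omega,z}\,d\Pi$, where $F$ is a quadrant function of $\mu_b$. Here $F/\eps$ is within $o(1)$ of $P_1\varphi(x)+P_2\varphi(y)$ in $L^2(\Pi)$, and $M_0=o(\omega)$, so this term is $o(\eps)$. Therefore
\[
\theta_i(\mu_{b,z,u})/\eps=
\begin{cases}
z_i+o(1),&1\le i\le d,\\
u_i+O(\rho)+o(1),&d<i\le6.
\end{cases}
\]
Let $u$ range over $[-\sqrt\rho,\sqrt\rho\,]^{6-d}$. For small $\rho$ and large $L$, each of $\theta_0,\dots,\theta_6$ has opposite signs on the corresponding pair of faces of the parameter box. The Poincar\'e-Miranda theorem gives a common zero. These seven rank correlations span all those with weights supported on $S$, so the proof is complete.
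\end{proof}

\section{Proofs for Section~\ref{sec:size}}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Scale the kernel so that $|k|\le1/2$. Let $f(z)=\E_\mu[k(z,Z_2,\dots,Z_m)]-\theta(\mu)$, so that $|f|\le1$ and $\sigma_1^2=\E_\mu[f^2]$. For $0<t<1$, the probability measure $(1-tf)\mu$ has continuous marginals, so $k$ has nonnegative mean under it. For $r\ge2$, the integral of $k\,f(z_1)\cdots f(z_r)$ against $\mu^m$ is at most $(\E_\mu|f|)^r\le\sigma_1^2$ in absolute value. Expanding in $t$ gives
\[
0\le\theta(\mu)-mt\sigma_1^2+2^mt^2\sigma_1^2.
\]
The choice $t=2^{-m}$ yields
\begin{equation}\label{eq:self}
\sigma_1^2\le2^m\theta(\mu).
\end{equation}
By \eqref{eq:var}, $\Var_\mu[U_n]\lesssim\theta(\mu)/n+1/n^2$. Chebyshev's inequality under $\Pi$ shows that the critical value is $O(1/n)$. Chebyshev's inequality under $\mu$ then shows that the power is at least $\beta$ once $n\theta(\mu)$ exceeds a constant.

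Suppose the lower bound fails. Then there are $\mu_j\neq\Pi$ such that $n_j=n_\theta(\mu_j)$ satisfies $n_j\theta(\mu_j)\to0$. By compactness and consistency, $\mu_j\to\Pi$. If $n_j$ is constant along a subsequence, then the power along it converges to the size of the test, which is at most $\alpha<\beta$. So $n_j\to\infty$.

Couple $Z^{(j)}\sim\mu_j$ with $Z\sim\Pi$ so that $Z^{(j)}\to Z$ almost surely, and draw $n_j$ independent copies of the pair. The difference $U-U'$ of the two resulting statistics is itself a U-statistic. Its kernel is bounded and tends to zero almost surely. Since $k_1=0$, its value of $\sigma_1^2$ is the one in \eqref{eq:self}. By \eqref{eq:var},
\[
n_j^2\E[(U-U')^2]\lesssim n_j^2\theta(\mu_j)^2+n_j\theta(\mu_j)+o(1)\to0.
\]
Thus $n_jU$ and $n_jU'$ have the same limit law. That law is continuous, so both distribution functions converge uniformly. The power is then at most $\alpha+o(1)$, a contradiction.

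For the last claim, take $\mu=(1+tf)\Pi$ with $0\ne f\in\cF$. Then $G=tG_f$ and $H=tH_f$, with $H_f\neq0$ because $\partial_x\partial_yH_f=f$. So $R$ is a positive multiple of $t^2$. Since $H_f$ has mean zero, $\E[H(X,Y')H(X',Y)]=o(t^2)$. For a nonnegative consistent $\theta$ of order four, Lemma~\ref{lem:sos} and Theorem~\ref{thm:four} give $\liminf_{t\to0}\theta/t^2\ge24c_0\int H_f^2\,d\Pi>0$. In both cases $k_2\ne0$ by \eqref{eq:LQ}.
\end{proof}

\end{document}
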